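\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf 1}}
\newcommand{\bX}{{\bf X}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\id}{{\rm id}}
\newcommand{\sq}{$\square$}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of the Bezrukavnikov--Ostrik theorem]
{Tensor categories attached to cells: a short proof of the
Bezrukavnikov--Ostrik theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $\bc$ be a two-sided cell in the extended affine Weyl group of a
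reductive group $G$. G.~Lusztig attached to $\bc$ a based ring $J_\bc$, a
monoidal category $\cM_\bc$ with Grothendieck ring $J_\bc$, and a reductive
group $F_\bc$, see \cite{L2, L4, Lt}. For simply connected $G$ he conjectured
that $J_\bc$ is the convolution ring of $F_\bc$-equivariant sheaves on the
square of a finite set. R.~Bezrukavnikov \cite{B} identified one diagonal
block of $\cM_\bc$ with $\Rep(F_\bc)$. Starting from this, R.~Bezrukavnikov and
V.~Ostrik described the whole of $\cM_\bc$, see \cite[Theorem 4]{BO}. Their
theorem gives the conjecture once the points of the set are allowed to be
centrally extended. The extensions cannot be avoided in general \cite{BDD};
they were recently determined by X.~Xie \cite{Xie}. In this note we give a short
proof of the theorem of \cite{BO}, see Theorems 1 and 2 below.

The original proof has three stages. It constructs a central functor
$\Rep(F_\bc)\to\cM_\bc$, using the Drinfeld double and Gabber's theorem on the
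monodromy filtration. It then classifies module categories over $\Rep(F_\bc)$
by means of internal Hom's. Finally it matches the simple objects of $\cM_\bc$
with simple module functors, by computing adjoints. Another route is available
today. The category $\cM_\bc$ is rigid, as B.~Elias and G.~Williamson deduced
from the relative hard Lefschetz theorem \cite{EW}, and an indecomposable rigid
category is Morita equivalent to each of its diagonal blocks; see
\cite{O, KZ} for finite categories and \cite{MMV} for categories attached to
cells. There is also a description of $J_\bc$ through the noncommutative
Springer resolution, see \cite{BDD, BKK}.

Our proof needs no central functor, internal Hom or rigidity. Like \cite{BO},
it takes as given Lusztig's results on cells and the theorem of \cite{B} on
one block (whose proof uses central sheaves). Everything else follows from
writing the unit of $\cM_\bc$ as a direct summand of a product $Q\bullet P$
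such that $P\bullet Q$ lies in that block. Then $P\bullet Q$ is an ordinary
finite dimensional algebra with an action of $F_\bc$. It is semisimple, and its
simple factors form the finite set. The retraction $Q\bullet P\to\be$ gives
explicit formulas for the preimages of morphisms under both equivalences we
have to establish.

The formal ideas have a history. A pair $(P,Q)$ with such a retraction is a
{\em condensation} in the sense of D.~Gaiotto and T.~Johnson-Freyd \cite{GJ}.
Proposition \ref{morita} is an instance of their point of view, and a
categorical form of Morita's theorem on a full idempotent. The algebra
$P\bullet Q$ was studied for dual objects by M.~M\"uger \cite{Mu}, and our
formulas for preimages are those familiar for separable functors \cite{R}. In
\cite[Theorem 3.3.3]{GJ} algebras without unit are replaced by unital ones
under a rigidity assumption; here Lemma \ref{algebra} produces the unit
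directly. Lemma \ref{clifford} is standard Clifford theory, which is also the
last step in the proof of \cite[Theorem 3]{BO}, and Lemma \ref{PQ} is a
variant of \cite[Lemma 2.4]{BO}. We include their proofs.

\section{Recollections}
\subsection{Notations}
Let $k$ be the field $\overline{\mathbb Q}_l$ or $\mathbb C$. Categories and
functors are $k$-linear; representations and modules are finite dimensional.
Let $G$ be a connected reductive group over $k$, and let $\hat W$ be the
semidirect product of its Weyl group and its weight lattice. We fix a two-sided
cell $\bc\subset\hat W$. Let $u\in G$ be a unipotent element of the class
attached to $\bc$ in \cite{L4}. We write $H=F_\bc$ for the quotient of the
centralizer $Z_G(u)$ by its unipotent radical.

\subsection{Asymptotic Hecke algebra} \label{J}
The ring $J_\bc$ has a basis $t_w$, $w\in\bc$, with nonnegative structure
constants. Let $\cD$ be the set of distinguished involutions in $\bc$. We use
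the following facts, see \cite[1.4, 2.2, 3.1]{L2} for (a), (b) and
\cite[3.1 (k), (l)]{Ll} for (c).

(a) The set $\cD$ is finite, and the $t_d$, $d\in\cD$, are orthogonal
idempotents with sum $1$.

(b) For $w\in\bc$, some $t_d$ with $d\in\cD$ occurs in $t_{w^{-1}}t_w$.

(c) Let $w,w'\in\bc$. Then $t_wt_{w'}\ne0$ if and only if $w^{-1}$ and $w'$ lie
in the same right cell. There is always $y\in\bc$ with $t_wt_yt_{w'}\ne0$.

\subsection{Monoidal category $\cM_\bc$} \label{M}
Let $\cM=\cM_\bc$ be Lusztig's category of semisimple perverse sheaves on the
affine flag variety of the dual group, with truncated convolution $\bullet$,
see \cite{Lt}. It is a semisimple monoidal category with simple objects $L_w$,
$w\in\bc$, and unit $\be=\bigoplus_{d\in\cD}L_d$. The map $[L_w]\mapsto t_w$
identifies its Grothendieck ring with $J_\bc$. By Mac Lane's coherence theorem
we may suppress associativity and unit constraints. We write $MN$ for
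$M\bullet N$, and $Mf$, $fM$ for $\id_M\bullet f$, $f\bullet\id_M$.

For $d,d'\in\cD$ let $\cM_{d,d'}$ consist of the direct sums of those $L_w$ for
which $t_dt_wt_{d'}=t_w$. By \ref{J} (a) and positivity, every $L_w$ lies in
exactly one of these {\em blocks}. The blocks multiply like matrix units: the
product of $\cM_{d,d'}$ and $\cM_{d'',d'''}$ lies in $\cM_{d,d'''}$, and is
zero unless $d'=d''$.

Let $\Gamma\subset\bc$ be the canonical right cell \cite{LX}, and let
$o\in\cD$ be its distinguished involution. For $S\subset\bc$ let $\cM_S$
consist of the direct sums of the $L_w$, $w\in S$. By \ref{J} (c),
$$
\cM_\Gamma=\bigoplus_{d\in\cD}\cM_{o,d},\qquad
\cM_{\Gamma\cap\Gamma^{-1}}=\cM_{o,o}.
$$
The category $\cM_{o,o}$ is monoidal with unit $L_o$, and acts on $\cM_\Gamma$
by left multiplication.

\subsection{A result of R.~Bezrukavnikov} \label{Bezr}
The following is the semisimple part of \cite[Theorems 1--3]{B}. That paper is
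written for simple groups; we quote it in the generality in which it is
recalled and used in \cite[3.4, 4.3]{BO}.

{\bf Theorem.} {\em There is a monoidal equivalence
$\Rep(H)\simeq\cM_{o,o}$.}

We fix such an equivalence and identify the two categories. Thus $\cM_\Gamma$
becomes a module category over $\Rep(H)$. The proofs below work for any choice
of the equivalence. The one constructed in \cite{B} gives the action used in
\cite{BO}, see \ref{compare}.

\section{Canonical cell}
\subsection{Module categories over $\Rep(H)$} \label{clifford}
A finite {\em centrally extended $H$-set} $\bX$ is a finite $H$-set $X$ with a
central extension $1\to\Gm\to\tilde H_x\to H_x\to1$ of each stabilizer, given
equivariantly in $x$. It suffices to give the extension for one point of each
orbit. The category of equivariant sheaves on $\bX$ is
$$
\Coh_H(\bX)=\bigoplus_x\Rep^1(\tilde H_x),
$$
where $x$ runs over representatives of the orbits, and $\Rep^1$ denotes the
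representations on which $\Gm$ acts by the identity character, see
\cite[4.2]{BO}. Tensor product makes it a module category over $\Rep(H)$.

Let $A$ be a finite dimensional semisimple unital algebra on which $H$ acts
algebraically by automorphisms. Let $\Mod_H(A)$ be the category of
$H$-equivariant unital right $A$-modules. It is semisimple. Indeed, for a
surjection $N'\to N$ the map $\Hom_A(N,N')\to\Hom_A(N,N)$ is onto, and it
remains onto on invariants because $H$ is reductive.

{\bf Lemma.} {\em The set $X$ of simple factors of $A$ underlies a centrally
extended $H$-set $\bX$, and $\Mod_H(A)\simeq\Coh_H(\bX)$ as module categories
over $\Rep(H)$.}

{\bf Proof.} Write $A=\prod_{x\in X}\End(S_x)$. The group $H$ permutes the
factors. Put
$$
\tilde H_x=\{(h,a)\in H_x\times GL(S_x)\mid h(b)=aba^{-1}
\mbox{ for all }b\in\End(S_x)\}.
$$
By the Skolem--Noether theorem this is a central extension of $H_x$ by $\Gm$,
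and $H$ permutes these extensions. An equivariant $A$-module amounts to an
$H_x$-equivariant $\End(S_x)$-module $N_x$ for one point $x$ of each orbit. The
functor $N_x\mapsto N_x\otimes_{\End(S_x)}S_x$, where $(h,a)$ acts as
$h\otimes a$, takes such modules to $\Rep^1(\tilde H_x)$. Its inverse is
$U\mapsto U\otimes S_x^*$. These functors commute with tensoring by
representations of $H$. \sq

\subsection{Objects $P$ and $Q$} \label{PQ}
We first factor the unit through the block $\cM_{o,o}$.

{\bf Lemma.} {\em For each $d\in\cD$ there are simple objects
$P_d\in\cM_{o,d}$ and $Q_d\in\cM_{d,o}$ such that $L_d$ is a direct summand of
$Q_dP_d$.}

{\bf Proof.} By \ref{J} (c) there is $y$ with $t_ot_yt_d\ne0$. Put $P_d=L_y$
and $Q_d=L_{y^{-1}}$. Then $P_d\in\cM_{o,d}$, and by \ref{J} (b) the product
$Q_dP_d$ contains some $L_{d'}\in\cM_{d',d'}$. The multiplication rule for
blocks forces $d'=d$ and $Q_d\in\cM_{d,o}$. \sq

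We take $P_o=Q_o=L_o$, and set $P=\bigoplus_dP_d$, $Q=\bigoplus_dQ_d$. Adding up
inclusions $L_d\to Q_dP_d$ and retractions $Q_dP_d\to L_d$, we get morphisms
$$
s:\be\to QP,\qquad p:QP\to\be,\qquad p\circ s=\id_\be ,
$$
where $p$ vanishes on $Q_dP_{d'}$ for $d\ne d'$. We write $p_d:Q_dP_d\to\be$
for its other components.

For $M\in\cM_\Gamma$ the object $MQ$ lies in $\cM_{o,o}=\Rep(H)$. In particular
$A=PQ$ is a representation of $H$. Consider the $H$-linear maps
$$
PpQ:A\otimes A\to A,\qquad MpQ:MQ\otimes A\to MQ.
$$
Since $p\circ(pQP)=p\circ(QPp)$, they make $A$ an associative algebra, so far
without unit, and $MQ$ a right $A$-module. They are surjective, having sections
$PsQ$ and $MsQ$. We denote multiplication in $A$ by a dot.

\subsection{Algebra $A$} \label{algebra}
Recall that a finite dimensional algebra over $k$, unital or not, has a largest
nilpotent ideal, and that the quotient by this ideal is a product of matrix
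algebras.

{\bf Lemma.} {\em The algebra $A$ is unital and semisimple.}

{\bf Proof.} We have $P_dQ_{d'}=0$ for $d\ne d'$. By the choice of $p$, the
algebra $A$ is therefore the product of the algebras $A_d=P_dQ_d$. Fix $d$ and
put $B=A_d$. Multiplication is surjective, so $B\cdot B=B$. Let $r$ be the
largest nilpotent ideal of $B$. It is $H$-stable, so its inclusion
$\iota:r\to P_dQ_d$ is a morphism in $\cM$.

The multiplication $r\otimes B\to B$ equals $fQ_d$, where
$$
f=(P_dp_d)\circ(\iota P_d):rP_d\to P_d .
$$
As $P_d$ is simple, $f$ is either zero or a split epimorphism. Hence $r\cdot B$
is $0$ or $B$. Since $r$ is nilpotent, $r\cdot B=0$. Likewise the
multiplication $B\otimes r\to B$ equals $P_dg$ with
$g=(p_dQ_d)\circ(Q_d\iota):Q_dr\to Q_d$, and the simplicity of $Q_d$ gives
$B\cdot r=0$.

Let $\epsilon\in B$ lift the unit of $B/r$. For $a,b\in B$ we have
$(\epsilon\cdot a-a)\cdot b\in r\cdot B=0$. Thus $\epsilon$ is a left unit for
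$B\cdot B=B$, and $r=\epsilon\cdot r\subset B\cdot r=0$. \sq

\subsection{Module category corresponding to the canonical cell} \label{cell}
Let $\bX$ be the centrally extended set attached to $A$ by Lemma
\ref{clifford}. The factor $A_o=k$ is a fixed point of $\bX$ with split
extension.

{\bf Theorem 1.} {\em The functor $M\mapsto MQ$ is an equivalence
$\cM_\Gamma\to\Mod_H(A)$ of module categories over $\Rep(H)$. Consequently
$\cM_\Gamma\simeq\Coh_H(\bX)$.}

{\bf Proof.} The module $MQ$ is unital because the action map is surjective.
The identity $(VM)Q=V(MQ)$, $V\in\Rep(H)$, makes the functor a module functor.
For a morphism $\phi:MQ\to M'Q$ in $\Mod_H(A)$ put
$$
\phi^\flat=(M'p)\circ(\phi P)\circ(Ms):M\to M'.
$$
For $f:M\to M'$ we have $(fQ)^\flat=f\circ(Mp)\circ(Ms)=f$. On the other hand,
$A$-linearity of $\phi$ says that $(M'pQ)\circ(\phi PQ)=\phi\circ(MpQ)$, whence
$$
\phi^\flat Q=\phi\circ(MpQ)\circ(MsQ)=\phi .
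$$
So the functor is fully faithful. Any $N\in\Mod_H(A)$ is a quotient, hence a
direct summand, of the free module $N\otimes A=(NP)Q$. The projector onto $N$
comes from an idempotent endomorphism of $NP$, and our functor takes the image
of this idempotent to $N$. \sq

\section{Square of a finite set}
\subsection{Monoidal functor $\Psi$} \label{main}
Let $\cN$ be a module category over a monoidal category $\cR$. A {\em module
endofunctor} of $\cN$ is a functor $T:\cN\to\cN$ with natural isomorphisms
$c_{V,M}:T(VM)\to VT(M)$, for $V\in\cR$ and $M\in\cN$, which are compatible with
the unit and satisfy
$$
c_{VV',M}=(Vc_{V',M})\circ c_{V,V'M}. \eqno{(*)}
$$
Morphisms of module functors are natural transformations commuting with $c$.
Composition makes these functors a monoidal category $\Fun_\cR(\cN,\cN)$. We
write $\Fun_H(\bX,\bX)$ when $\cR=\Rep(H)$ and $\cN=\Coh_H(\bX)$.

For $Y\in\cM$ the functor $\Psi(Y):M\mapsto MY$ is a module endofunctor of
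$\cM_\Gamma$, with $c=\id$. By Theorem 1 we may view it as an object of
$\Fun_H(\bX,\bX)$. Let $\cM^{op}$ denote $\cM$ with the reversed product. The
next statement is \cite[Theorem 4]{BO}, where $\Psi$ is denoted by $G$.

{\bf Theorem 2.} {\em The functor $\Psi:\cM_\bc^{op}\to\Fun_{F_\bc}(\bX,\bX)$
is a monoidal equivalence.}

Let $\bX'$ be $\bX$ with every extension replaced by the opposite one.

{\bf Corollary.} {\em The monoidal category $\cM_\bc$ is equivalent to
$\Coh_{F_\bc}(\bX'\times\bX)$ with the convolution product. If all projective
representations of finite index subgroups of $F_\bc$ lift to linear ones, then
$J_\bc\simeq K_{F_\bc}(X\times X)$ as based rings.}

\subsection{Proof of Theorem 2} \label{morita}
Let $\cC$ be a $k$-linear monoidal category in which idempotents split, and let
$\be=e\oplus e'$. Let $\cN$ be the full subcategory of objects $M$ with
$e'M=0$, and let $\cR\subset\cN$ consist of the objects $V$ which also satisfy
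$Ve'=0$. Then $\cR$ is monoidal with unit $e$ and acts on $\cN$. As above, right
multiplication is a monoidal functor $\Psi:\cC^{op}\to\Fun_\cR(\cN,\cN)$.

Theorem 2 is the case $\cC=\cM$, $e=L_o$ of the following Proposition, whose
hypothesis was verified in \ref{PQ}.

{\bf Proposition.} {\em Suppose there are objects $P,Q\in\cC$ with
$e'P=0=Qe'$ and morphisms $s:\be\to QP$, $p:QP\to\be$ with $p\circ s=\id$. Then
$\Psi$ is an equivalence.}

{\bf Proof.} Note that $P\in\cN$, and that $MQ\in\cR$ for every $M\in\cN$.

(i) {\em $\Psi$ is faithful.} A morphism $f:Y\to Y'$ equals
$(pY')\circ(QPf)\circ(sY)$, so it is determined by $Pf=\Psi(f)_P$.

(ii) {\em $\Psi$ is full.} Let $\eta:\Psi(Y)\to\Psi(Y')$ be a morphism of module
functors. Put
$$
f=(pY')\circ(Q\eta_P)\circ(sY):Y\to Y'.
$$
Let $M\in\cN$. Since $MQ\in\cR$, we have $MQ\eta_P=\eta_{MQP}$. Naturality of
$\eta$ with respect to $Mp:MQP\to M$ now gives
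$$
Mf=(MpY')\circ\eta_{MQP}\circ(MsY)=\eta_M\circ(MpY)\circ(MsY)=\eta_M .
$$
Thus $\eta=\Psi(f)$.

(iii) {\em $\Psi$ is essentially surjective.} Let $(T,c)$ be a module
endofunctor, and put $Y=QT(P)$. The isomorphisms
$$
c_{MQ,P}:T(MQP)\to MQT(P)=MY
$$
are natural in $M$. By $(*)$ with $V'=MQ$, they form an isomorphism of module
functors $T\circ\Psi(QP)\simeq\Psi(Y)$. The morphisms $T\circ\Psi(s)$ and
$T\circ\Psi(p)$ exhibit $T$ as a retract of $T\circ\Psi(QP)$, hence of
$\Psi(Y)$. By (i) and (ii) the corresponding projector is $\Psi(\pi)$ for an
idempotent $\pi\in\End(Y)$. So $T\simeq\Psi({\rm Im}\,\pi)$. \sq

\subsection{Proof of the Corollary}
Let $\cB$ be the category of $H$-equivariant $A$-bimodules, with the product
$\otimes_A$. We apply Proposition \ref{morita} to $\cB$ and the summand
$e=A_o=k$ of its unit. Here $\cN=\Mod_H(A)$ and $\cR=\Rep(H)$. For $P$ and $Q$
take the right and the left regular module, with $A$ acting on the other side
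through $A_o$. Their product is $A\otimes_kA$, and the multiplication
$A\otimes_kA\to A$ splits in the semisimple category
$\cB=\Mod_H(A^{op}\otimes A)$. Hence $\cB^{op}\simeq\Fun_H(\bX,\bX)$, and
Theorem 2 gives a monoidal equivalence $\cM\simeq\cB$.

Lemma \ref{clifford}, applied to $A^{op}\otimes A$, identifies $\cB$ with
$\Coh_H(\bX'\times\bX)$: the sheaf with stalks $U_{x,y}$ corresponds to the
bimodule $\bigoplus_{x,y}S_x\otimes U_{x,y}\otimes S_y^*$. The space
$S_y^*\otimes_AS_{y'}$ is $k$ for $y=y'$ and zero otherwise. So $\otimes_A$
becomes the convolution
$$
(U*U')_{x,z}=\bigoplus_yU_{x,y}\otimes U'_{y,z}.
$$
Finally, suppose that $S_x$ lifts to a linear representation of $H_x$ for one
$x$ in each orbit. Inducing these representations makes $\bigoplus_xS_x$ an
$H$-equivariant left $A$-module, and then $U$ is an ordinary equivariant sheaf
on $X\times X$. An equivalence preserves simple objects, so it induces an
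isomorphism of based rings. \sq

{\bf Remark.} The category $\cB$ is rigid and receives the central functor
$V\mapsto V\otimes A$ from $\Rep(H)$. Thus the starting points of the two
categorical routes recalled in the Introduction, rigidity and the existence of
a central functor, both follow from the equivalence $\cM\simeq\cB$.

\subsection{Comparison of the actions} \label{compare}
This subsection serves only to match our statement with that of \cite{BO}.
There $V\in\Rep(H)$ acts on $M\in\cM_\Gamma$ as $F(V)M$, where $F$ is a central
functor to $\cM$. Since $M=L_oM$, this action depends only on the monoidal
functor $V\mapsto F(V)L_o$. That functor is the equivalence of \cite{B}, as we
now recall.

In \cite{B} the category $\cM_{o,o}$ appears as the semisimple part of
$\Rep(H')$, where $H'\subset Z_G(u)$ contains a maximal reductive subgroup of
$Z_G(u)$. Convolution of $L_o$ with central sheaves becomes restriction from
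$G$ to $H'$, and monodromy becomes the action of $u$. By the defining
properties of $F$, see \cite[3.5]{BO}, the formula $V\mapsto F(V)L_o$ gives an
exact monoidal functor $\Rep(Z_G(u))\to\Rep(H')$ which is compatible with
restriction from $G$ and with the action of $u$. It is symmetric, since every
representation of $Z_G(u)$ is a subquotient of a representation of $G$. By
Tannaka duality it is the pullback along $h\mapsto ghg^{-1}$ for some $g\in G$
commuting with $u$. Hence it is isomorphic to the restriction functor, which on
$\Rep(H)$ is the equivalence of \cite{B}.

\subsection{Examples}
By Theorem 1 we have $A_d^H\simeq\End(P_d)=k$. So $H$ permutes the simple
factors of $A_d$ transitively, and the orbits on $X$ are indexed by $\cD$.

(a) For $G=GL_n$ the group $H$ is a product of general linear groups. It is
connected, and its projective representations lift. Thus $X=\cD$ with the
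trivial action, and $J_\bc$ is a matrix ring over the representation ring of
$H$. This is the theorem of N.~Xi \cite{Xi}.

(b) For $G=PGL_2$ the group $\hat W$ is generated by a finite reflection $s_1$
and an affine reflection $s_0$. Let $\bc=\hat W\setminus\{1\}$, so that $H=G$,
$o=s_0$ and $\cD=\{s_0,s_1\}$. For $d=s_1$ we may take $P_d=L_{s_0s_1}$. Then
$A_d=L_{s_0}\oplus L_{s_0s_1s_0}$ is the sum of the trivial and the adjoint
representation. It is a matrix algebra because $H$ is connected, so
$A_d=\End(k^2)$. The extension at this point is $GL_2\to PGL_2$, which does not
split.

\end{document}
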